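# Canonical bases for ıquantum covering groups from one symmetry and one determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Chung's theorem on canonical bases for quasi-split ıquantum covering groups of Kac–Moody type. It covers tensor products of integrable highest weight modules and the modified algebra. The bar involution is the restriction of a map exchanging the two summands of each generator. It passes to modules because a tridiagonal determinant is unchanged by reflection in the antidiagonal. The construction uses no quasi-$K$-matrix, no expansion formulas for ıdivided powers, and no projective system.

## 1. Introduction

Bao and Wang constructed ıcanonical bases for quantum symmetric pairs of finite and Kac–Moody type [BW18, BW21]. Chung [C21] extended the quasi-split case to quantum covering groups, which have an extra parameter $\pi$ with $\pi^2=1$. His proof follows [BW21] and has four stages.

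1. Expansion formulas for ıdivided powers and a binomial identity give a Serre presentation of $U^\imath$, and hence its bar involution. This occupies the separate paper [C19], which follows [BeW, CLW].
2. A quasi-$K$-matrix $\Upsilon$ and a second intertwiner $\Theta^\imath$ give involutions on modules.
3. The ıdivided powers, whose integrality rests on the expansion formulas, show that these involutions are integral.
4. An asymptotically based projective system of modules gives the basis of $\dot U^\imath$.

For $\pi=1$ the first two stages have since been simplified. Kolb [Ko] deduces the bar involution from the quasi-$K$-matrix of Appel and Vlaar [AV]. Kolb and Yakimov [KY20, KY26] obtain both from a theory of star products.

**What is new.** We give a direct construction that uses only standard facts about the covering group $U$, and no earlier result on symmetric pairs.

- The bar involution comes from a check of defining relations (Lemma 1).
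- One three-term recurrence (Lemma 2) gives the relations of $U^\imath$, the divided powers, and the involutions on modules.
- Integrality follows by tensoring with a two-dimensional module (Lemma 4).
- The basis of $\dot U^\imath$ is read off from a limit of coefficients, with no transition maps.

The quasi-$K$-matrix appears only in Section 6, where we recover it in order to compare formulations. That section also shows that the parameter conditions printed in [C21] need corrections.

**Borrowed ideas.** Generating a tensor product from the vectors $m\otimes\eta$ is due to Bao and Wang [BW16, BW21]. In split type with $\pi=1$, our symmetry is essentially the auxiliary involution of [CLW, Lemma 2.1]. Lemma 3 is related to the treatments of the ıSerre relations by the adjoint action [Ca] and by orthogonal polynomials [CKY]. Watanabe [Wt] studies highest weight modules as cyclic $U^\imath$-modules. Our limit map is a form of the Letzter map [KY26]; compare also [Wa].

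## 2. Setting and statement

### The covering group

Let $(I,\cdot)$ be a bar-consistent super Cartan datum with parity $p$. Put $d_i=i\cdot i/2$ and $a_{ij}=i\cdot j/d_i$. Thus $d_i\equiv p(i)\pmod 2$, the integer $a_{ij}$ is even for odd $i$, and every $i\cdot j$ is even.

Fix an $X$-regular and $Y$-regular root datum, with roots $i'\in X$ and coroots $i\in Y$, and an involution $\tau$ of these data. Let $X^+$ be the set of dominant weights. We write $\lambda\gg0$ when all $\langle i,\lambda\rangle$ are sufficiently large.

With $\pi^2=1$, put
$$\mathbb K=\mathbb Q(q)[\pi],\qquad \mathcal A=\mathbb Z[\pi][q^{\pm1}],\qquad \mathfrak m=q^{-1}\mathbb Z[\pi][q^{-1}].$$
*Antilinear* refers to the involution $\bar q=\pi q^{-1}$, $\bar\pi=\pi$. Set
$$q_i=q^{d_i},\quad \pi_i=\pi^{p(i)},\quad e_i=\pi_iq_i-q_i^{-1},\quad [k]_i=\frac{(\pi_iq_i)^k-q_i^{-k}}{e_i},\quad q_{ij}=\pi^{p(i)p(j)}q^{i\cdot j}.$$
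Then $\bar e_i=-e_i$, $\overline{[k]_i}=[k]_i$ and $\bar q_{ij}=q_{ij}^{-1}$.

The algebra $U$ is generated by elements $E_i,F_i$, of weights $\pm i'$ and parity $p(i)$, and by the group $\{K_\mu J_{\mu'}\}\cong Y\times Y/2Y$. Conjugation by $K_\mu$ and $J_\mu$ multiplies an element of weight $\nu$ by $q^{\langle\mu,\nu\rangle}$ and $\pi^{\langle\mu,\nu\rangle}$ respectively. Put $\tilde K_i=K_{d_ii}$ and $\tilde J_i=J_{d_ii}$; the latter is central. The remaining relations are
$$E_iF_j-\pi^{p(i)p(j)}F_jE_i=\delta_{ij}(\tilde J_i\tilde K_i-\tilde K_i^{-1})/e_i$$
and $S_{ij}(E_i,E_j)=S_{ij}(F_i,F_j)=0$ for $i\ne j$, where
$$S_{ij}(u,v)=\sum_{s=0}^{1-a_{ij}}(-1)^s\pi_i^{sp(j)+\binom s2}\begin{bmatrix}1-a_{ij}\\ s\end{bmatrix}_i u^{1-a_{ij}-s}vu^s.$$

Modules are $\mathbb Z/2$-graded, and tensor products follow the sign rule with $\pi$ in place of $-1$. The $K_\mu,J_\mu$ are grouplike, and
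$$\Delta E_i=E_i\otimes1+\tilde J_i\tilde K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes\tilde K_i^{-1}+1\otimes F_i.$$

Let $\mathbf f$ be the algebra on generators $\theta_i$ with the Serre relations. It maps to $U$ by $\theta_i^+=E_i$ and by $\theta_i^-=F_i$. *Height* means degree in the $\theta_i$. The integral forms ${}_{\mathcal A}\mathbf f$ and ${}_{\mathcal A}\dot U$ are generated by divided powers.

By the $q$-binomial theorem, $\Delta F_i^{(r)}$ is the sum of the terms $F_i^{(a)}\otimes F_i^{(r-a)}\tilde K_i^{-a}$, each multiplied by a unit of $\mathcal A$. The analogous statement holds for $E_i^{(r)}$. So $\Delta$ respects integral forms.

Let $M(\lambda)\cong\mathbf f$ be the Verma module, with even generator $\eta=\eta_\lambda$. For $\lambda\in X^+$, let $L(\lambda)$ be its quotient by the submodule generated by the singular vectors $F_i^{\langle i,\lambda\rangle+1}\eta$.

We use three standard facts.

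**(F1)** Multiplication gives $U\cong\mathbf f\otimes\mathbb K[Y\times Y/2Y]\otimes\mathbf f$ [CHW1, Corollary 2.3.3].

**(F2)** The algebra ${}_{\mathcal A}\mathbf f$ has a homogeneous bar-invariant $\mathcal A$-basis $\mathbf B$, the canonical basis. The nonzero vectors $b^-\eta_\lambda$ form a basis $\mathcal B_\lambda$ of $L(\lambda)$ [CHW2, §7]. The elements $b^-b'^+1_\nu$ form an $\mathcal A$-basis of ${}_{\mathcal A}\dot U1_\nu$ [Cl, Lemma 3.5].

Here we choose one element from each pair $\{b,\pi b\}$, with $1\in\mathbf B$. Adjoining $\pi$-multiples to our bases gives the $\pi$-bases of [C21].

**(F3)** Each tensor product of modules $L(\lambda)$ has an antilinear involution $\psi$ compatible with the bar involution $\psi$ of $U$. The latter fixes $E_i,F_i,J_\mu$ and sends $K_\mu$ to $J_\mu K_{-\mu}$. One has $\psi\eta=\eta$ and $\psi(m\otimes\eta)=\psi m\otimes\eta$ [CHW1, §3.1].

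We need (F3) only to compare our basis with the usual canonical basis.

### The coideal subalgebra

Fix parameters satisfying
$$\varsigma_i\in\mathcal A\cap\mathbb K^\times,\qquad \varsigma_{\tau i}=\pi_iq^{-i\cdot\tau i}\,\bar\varsigma_i,\qquad \bar\varsigma_i=\varsigma_i\ \text{ if }i\cdot\tau i=0.\tag{P}$$
For $\tau i=i$, the middle condition says that $\varsigma_iq_i$ is bar-invariant.

Let $T$ be the group generated by all $\tilde J_i$ and by the $K_\mu,J_\mu$ with $\tau\mu=-\mu$. Put
$$G_i=\varsigma_iE_{\tau i}\tilde K_i^{-1},\qquad B_i=F_i+G_i,\qquad H_i=\tilde J_{\tau i}\tilde K_{\tau i}\tilde K_i^{-1}\in T.$$
The algebra $U^\imath$ is generated by $T$ and the $B_i$. It is a right coideal, since
$$\Delta B_i=B_i\otimes\tilde K_i^{-1}+1\otimes F_i+H_i\otimes G_i.\tag{1}$$
Let $U^\imath_{\le r}$ be the span of the products $B_{i_1}\cdots B_{i_s}h$ with $s\le r$ and $h\in T$.

Let $X_\imath$ be the quotient of $X$ by the group of those $\nu+\tau\nu$ that pair evenly with every odd $i$. The evenness condition makes the value of $\tilde J_i$ well defined, and is automatic if $\tau$ fixes the odd vertices. Each $\zeta\in X_\imath$ defines a character of $T$. The algebra $U^\imath$ is $X_\imath$-graded, with $\deg B_i=-i'$. As usual,
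$$\dot U^\imath=\bigoplus_{\zeta\in X_\imath}\dot U^\imath1_\zeta,\qquad \dot U^\imath1_\zeta=U^\imath\Big/\sum_{h\in T}U^\imath(h-\zeta(h)).$$
The subalgebra ${}_{\mathcal A}\dot U^\imath$ consists of the sums of elements $u1_\zeta$ such that $u1_\lambda\in{}_{\mathcal A}\dot U$ for all $\lambda\in\zeta$.

**Theorem.**

**(A)** There is a unique antilinear algebra involution $\psi_\imath$ of $U^\imath$ that fixes every $B_i$ and equals $\psi$ on $T$. It induces an involution of $\dot U^\imath$ fixing every $1_\zeta$.

Call an $X_\imath$-weight $U^\imath$-module $N$ *based* if it is given a basis $\mathcal B$, homogeneous for weight and parity, with two properties. The lattice $\mathcal A\mathcal B$ is stable under ${}_{\mathcal A}\dot U^\imath$. The antilinear map $\psi_\imath$ fixing $\mathcal B$ is *compatible*, meaning that $\psi_\imath(um)=\psi_\imath(u)\psi_\imath(m)$.

**(B)** Let $(N,\mathcal B)$ be based and $\lambda\in X^+$. Then $N\otimes L(\lambda)$ has a unique compatible involution with $\psi_\imath(m\otimes\eta)=\psi_\imath m\otimes\eta$. For $m\in\mathcal B$ and $v\in\mathcal B_\lambda$ there is a unique invariant vector
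$$m\diamond v\in m\otimes v+\mathfrak m(\mathcal B\otimes\mathcal B_\lambda).$$
These vectors make $N\otimes L(\lambda)$ a based module.

**(C)** In particular $M=L(\lambda_1)\otimes\cdots\otimes L(\lambda_d)$ is based. Its basis consists of the unique $\psi_\imath$-invariant vectors
$$b^\imath\in b+\sum_{\operatorname{wt}b'>\operatorname{wt}b}\mathfrak m\,b',$$
where $b,b'$ belong to the usual canonical basis of $M$. The two bases span the same lattices over $\mathcal A$ and over $\mathbb Z[\pi][q^{-1}]$.

**(D)** For $b\in\mathbf B$ and $\zeta\in X_\imath$ there is a unique $b_\zeta\in\dot U^\imath1_\zeta$ such that
$$b_\zeta(\eta_\lambda\otimes\eta_\mu)=\eta_\lambda\diamond b^-\eta_\mu\qquad\text{for all }\lambda,\mu\gg0\text{ with }\lambda+\mu\in\zeta.$$
Also $b_\zeta\eta_\nu=(b^-\eta_\nu)^\imath$ in $L(\nu)$ for $\nu\gg0$ in $\zeta$. The $b_\zeta$ are $\psi_\imath$-invariant. They form a $\mathbb K$-basis of $\dot U^\imath$ and an $\mathcal A$-basis of ${}_{\mathcal A}\dot U^\imath$.

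Parts (B), (C) and (D) correspond to Theorem 6.8, Corollary 6.3(1) and Proposition 7.2 of [C21]. The conditional Theorem 6.2 and the statement on submodules are deduced in Section 6.

## 3. The symmetry

Put $Z_i=\tilde K_i^{-1}\tilde K_{\tau i}^{-1}$ and $c_i=\varsigma_iq^{i\cdot\tau i}/e_i$. The commutator relation of $U$ becomes
$$G_iF_j-q_{ij}F_jG_i=\delta_{j,\tau i}\,c_i(H_i-Z_i).\tag{2}$$
Condition (P) gives
$$c_{\tau i}=-q_{i,\tau i}\,\bar c_i,\qquad\qquad c_i+\bar c_i=0\ \text{ if }i\cdot\tau i=0.\tag{3}$$

Let $\hat T=T\times\langle Z_i:i\in I\rangle$. The product is direct because $Y$ is torsion-free. Let $\mathcal D\subset U$ be the subalgebra generated by $\hat T$ and all $F_i,G_i$.

**Lemma 1.** There is an antilinear algebra involution $\varpi$ of $\mathcal D$ with
$$F_i\longleftrightarrow G_i,\qquad \varpi(Z_i)=Z_i,\qquad \varpi|_T=\psi|_T.$$

*Proof.* The form $i\cdot\tau j$ is symmetric in $i,j$. Hence $G_{i_1}\cdots G_{i_r}$ equals $E_{\tau i_1}\cdots E_{\tau i_r}\prod_s\tilde K_{i_s}^{-1}$ times a unit of $\mathbb K$ that depends only on $i_1+\dots+i_r$. So the $G_i$ satisfy the Serre relations.

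The following relations present $\mathcal D$: the group law of $\hat T$, its conjugation action on the $F_i$ and $G_i$, the two families of Serre relations, and (2). Indeed, they reduce every word to a combination of the products $b(F)\,h\,b'(G)$ with $b,b'\in\mathbf B$ and $h\in\hat T$. These products are independent by (F1).

We check that $\varpi$ respects the relations.

- The Serre polynomials have invariant coefficients.
- An element $h\in T$ conjugates $F_i$ and $G_i$ by the same scalar, and $\psi(h)$ conjugates them by its bar.
- The element $Z_j$ conjugates them by $q^{\pm(j+\tau j)\cdot i}$. The bar exchanges these two scalars, because the exponent is even.
- Since $\psi(H_i)=H_{\tau i}$, applying $\varpi$ to (2) and multiplying by $-q_{ij}$ gives
$$G_jF_i-q_{ij}F_iG_j=-\delta_{j,\tau i}\,q_{ij}\bar c_i(H_j-Z_j).$$
By (3), this is (2) with $i$ and $j$ exchanged. ∎

**Proof of (A).** The map $\varpi$ fixes $B_i=F_i+G_i$, so take $\psi_\imath=\varpi|_{U^\imath}$. It descends to $\dot U^\imath1_\zeta$ because $\zeta(\psi h)=\overline{\zeta(h)}$. ∎

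## 4. The determinant

Fix $i\in I$ and $n\in\mathbb Z$. Put $t=q_{ii}=\pi_iq_i^2$ and $\{k\}=(t^k-1)/(t-1)=q_i^{k-1}[k]_i$. Define
$$\alpha_k=q_i^{-n}t^k,\qquad \beta_k=\delta_{i,\tau i}\,(\varsigma_iq_i)\,q_i^{1-n}t^{k-1}[k]_i[n+1-k]_i.$$
Equivalently, $\beta_k=\delta_{i,\tau i}\,c_iq_i^{-2n}\{k\}(t^n-t^{k-1})$. Hence
$$\beta_0=0,\qquad \beta_{k+1}=t\beta_k+\delta_{i,\tau i}\,c_i(\pi_i^n-\alpha_k^2).\tag{4}$$
Let $\eta$ be a highest weight vector of weight $\lambda$ with $\langle i,\lambda\rangle=n$. Then (2), (4) and induction give
$$G_iF_i^k\eta=\beta_kF_i^{k-1}\eta.\tag{5}$$

Define polynomials $D_k=D_k^n$ in commuting variables $x,y,z$ by
$$D_{-1}=0,\qquad D_0=1,\qquad D_{k+1}=(x-\alpha_ky)D_k-\beta_kzD_{k-1}.$$

**Lemma 2.** For $n\ge0$, the coefficients of $D^n_{n+1}$ are bar-invariant.

*Proof.* This polynomial is the determinant of the tridiagonal matrix with diagonal entries $x-\alpha_0y,\dots,x-\alpha_ny$, superdiagonal entries $\beta_1z,\dots,\beta_nz$, and subdiagonal entries $1$. We have $\bar\alpha_k=\alpha_{n-k}$ and $\bar\beta_k=\beta_{n+1-k}$. So the bar reflects the matrix in its antidiagonal, which preserves the determinant. ∎

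**Lemma 3.** For $i\ne j$ and $n=-a_{ij}$, we have $S_{ij}(B_i,B_j)\in U^\imath_{\le n}$. Hence $\theta_i\mapsto B_i$ defines a homomorphism $\mathbf f\to\operatorname{gr}U^\imath$.

*Proof.* Put $t_k=q_{ij}t^k=\pi_i^{p(j)}\alpha_k$. Since $\pi_i^n=1$, we have $t_kt_l=t^{k+l-n}$. Let the variables act on $\mathcal D$ by
$$xu=B_iu,\qquad yu=\pi_i^{p(j)}uB_i,\qquad zu=\tilde J_iu.$$
The $q$-binomial theorem gives $\prod_{k=0}^n(x-\alpha_ky)\,u=S_{ij}(B_i,u)$. So it suffices to show that $D_{n+1}B_j\in U^\imath_{\le n}$. By Lemmas 1 and 2,
$$D_{n+1}B_j=(1+\varpi)\,D_{n+1}F_j.\tag{6}$$

Define
$$f_0=F_j,\qquad f_{k+1}=F_if_k-t_kf_kF_i,\qquad g_k=G_if_k-t_kf_kG_i.$$
Then $f_{n+1}=S_{ij}(F_i,F_j)=0$ and $(x-\alpha_ky)f_k=f_{k+1}+g_k$. With $C=G_iF_i-tF_iG_i$, expanding both sides gives
$$g_{k+1}=tF_ig_k-t_kg_kF_i+(Cf_k-t_k^2f_kC).\tag{7}$$
If $\tau i\ne i$, then $C=0$. If $\tau i=i$, then $C=c_i(\tilde J_i-Z_i)$ and $Z_if_k=t_k^2f_kZ_i$, so the bracket in (7) equals $c_i(1-t_k^2)\tilde J_if_k$.

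*Case $j\ne\tau i$.* Here $g_0=0$. Comparing (7) with (4) gives $g_k=\beta_k\tilde J_if_{k-1}$ for $k\ge1$. Thus $D_kF_j=f_k$, and (6) vanishes.

*Case $j=\tau i$.* Here all $\beta_k$ vanish, $g_0=c_i(H_i-Z_i)$, and
$$t_0H_iF_i=tF_iH_i,\quad Z_iF_i=t_1F_iZ_i,\quad G_iZ_i=t_1Z_iG_i,\quad G_iF_i=tF_iG_i.$$
For $k\ge1$ put $R_k=\prod_{s=1}^{k-1}(1-t^{s-n})$. These relations and (7) give
$$g_k=-c_it^k(1-t^{-n})R_kF_i^kZ_i,\qquad (x-\alpha_ky)(F_i^{k-1}Z_i)=(1-t^{k+1-n})F_i^kZ_i.$$
Since $\{k\}(1-t^{k+1-n})+t^k(1-t^{-n})=\{k+1\}(1-t^{k-n})$, induction on $k\ge1$ yields
$$D_kF_j\equiv f_k-c_i\{k\}R_kF_i^{k-1}Z_i\pmod{U^\imath_{\le k-1}}.$$
If $n\ge1$, then $R_{n+1}=0$, so (6) lies in $U^\imath_{\le n}$. If $n=0$, then (6) is congruent modulo $U^\imath_{\le0}$ to $-(c_i+\bar c_i)Z_i$, which is zero by (3). ∎

**Lemma 4.** For $i\in I$, $r\ge0$ and $\zeta\in X_\imath$, there is a polynomial $P$ with invariant coefficients and leading term $x^r/[r]_i!$ such that $P(B_i)1_\zeta\in{}_{\mathcal A}\dot U^\imath$. The element $P(B_i)$ is homogeneous of degree $-ri'$.

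*Proof.* If $\tau i\ne i$, then $G_iF_i=tF_iG_i$. Hence
$$B_i^r/[r]_i!=\sum_{a+b=r}q_i^{ab}F_i^{(a)}\,G_i^b/[b]_i!,$$
which is integral on every weight.

Now let $\tau i=i$. We work in rank one and drop the index $i$. Put $P_r^n(x)=D_r^n(x,0,1)/[r]!$. This polynomial has the parity of $r$, which gives homogeneity. By (5),
$$P_r^n(B)\eta=F^{(r)}\eta\tag{8}$$
for every highest weight vector $\eta$ of weight $n$.

Take $P=P^n_r$, where $n\in\{r-1,r-2\}$ has the parity of $\langle i,\lambda\rangle$ for $\lambda\in\zeta$. Invariance is clear for $r\le1$. For $r\ge2$ it follows from Lemma 2, because for $n=r-2$ we have $\beta_{n+1}=0$ and so $D_r(x,0,1)=xD_{n+1}(x,0,1)$.

Let $V$ be the rank one module with basis $v_0,v_1$ of weights $1,-1$, where $Fv_0=v_1$ and $Ev_1=v_0$. Call a vector of $V^{\otimes s}$ *integral* if it is an $\mathcal A$-combination of pure tensors in $v_0,v_1$.

*Claim. For all $r\ge0$ and all integers $n\equiv s\pmod2$, the operator $P_r^n(B)$ preserves the integral vectors of $V^{\otimes s}$.*

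For $s=0$, the element $B$ acts as zero. We have $P^n_{2k+1}(0)=0$, and
$$P^n_{2k}(0)=\frac{(-1)^k\beta_1\beta_3\cdots\beta_{2k-1}}{[2k]!}\in\mathcal A\cdot\prod_{l=1}^k\frac{t^{\,n+2-2l}-1}{t^{2l}-1}.$$
Since $n$ is even, the product is a Gaussian binomial coefficient in $t^2$. It therefore lies in $\mathcal A$.

Assume the claim for $s$. Let $m\in V^{\otimes s}$ be a pure tensor and let $n\equiv s$. Take the rank one Verma module of highest weight $n$, and give its generator $\eta$ the parity of $m$. By (8), this module is free over $\mathbb K[B]$ on $\eta$.

So $\gamma:f(B)\eta\mapsto f(B)m$ is well defined. It preserves parity and commutes with $B$ and $\tilde J$. By (1), the map $\gamma\otimes1$ commutes with $B$. Applying (8) to $\eta\otimes v_0$ gives
$$P_r^{n+1}(B)(m\otimes v_0)=(\gamma\otimes1)\,F^{(r)}(\eta\otimes v_0).$$
This vector is integral, because every $\gamma(F^{(a)}\eta)=P_a^n(B)m$ is integral by induction. Next,
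$$\pi_i^{p(m)}m\otimes v_1=B(m\otimes v_0)-q_i^{-1}Bm\otimes v_0.$$
The operator $B$ preserves integral vectors and commutes with $P_r^{n+1}(B)$. So $P_r^{n+1}(B)(m\otimes v_1)$ is integral too. This proves the claim.

For $\lambda\in\zeta$, use the rank one relations to write $P(B)1_\lambda=\sum\kappa_{ab}F^{(a)}E^{(b)}1_\lambda$. Suppose that some $\kappa_{ab}\notin\mathcal A$, and choose one with $a+b$ maximal.

Let $w=v_1^{\otimes s}\otimes v_0^{\otimes s'}$, with $s,s'$ large and $s'-s=\langle i,\lambda\rangle$. Obtain $w'$ from $w$ by switching $b$ of the factors $v_1$ and $a$ of the factors $v_0$. The coefficient of $w'$ in $F^{(a')}E^{(b')}w$ lies in $\mathcal A$. It vanishes unless $a'\ge a$ and $b'\ge b$, and it is a unit for $(a',b')=(a,b)$. So the coefficient of $w'$ in $P(B)w$ is not in $\mathcal A$. This contradicts the claim. ∎

## 5. Proof of the theorem

We use Lusztig's lemma [Lu, 24.2.1] in the following form.

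**Lemma 5.** Let $\mathcal S$ be a basis of a $\mathbb K$-module, with a height function to a well-ordered set. Let $\sigma$ be an antilinear involution such that each $\sigma(s)-s$ is an $\mathcal A$-combination of lower basis elements. Then there is a unique invariant $s^*\in s+\mathfrak m\mathcal S$, and $s^*-s$ involves only lower elements. If a subset of $\mathcal S$ has $\sigma$-stable span, the corresponding $s^*$ form a basis of that span.

*Proof.* By induction, write $\sigma(s)-s=\sum a_{s'}s'^*$ over lower $s'$. Then $\bar a_{s'}=-a_{s'}$, so $a_{s'}=p_{s'}-\bar p_{s'}$ with $p_{s'}\in\mathfrak m$. Put $s^*=s+\sum p_{s'}s'^*$.

Uniqueness holds because $\mathfrak m\mathcal S=\mathfrak m\mathcal S^*$ and $\mathfrak m$ has no nonzero invariant element. For the last assertion, apply the lemma to the subset. ∎

### A basis of $\dot U^\imath$

Let $N$ be a weight $U^\imath$-module and $M=U^-\eta$ a highest weight module. Let $M_{<r}$ be the span of the $b^-\eta$ with $\operatorname{ht}b<r$. By (1),
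$$B_{i_1}\cdots B_{i_r}(m\otimes\eta)\in(1\otimes F_{i_1}\cdots F_{i_r})(m\otimes\eta)+N\otimes M_{<r}.\tag{9}$$
In particular, $N\otimes\eta$ generates $N\otimes M$ over $U^\imath$.

**Lemma 6.** For each $\zeta$ there are invariant elements $u_b$, for $b\in\mathbf B$, that form a $\mathbb K$-basis of $\dot U^\imath1_\zeta$ and an $\mathcal A$-basis of ${}_{\mathcal A}\dot U^\imath1_\zeta$. Whenever $m\otimes\eta$ has weight $\zeta$,
$$u_b(m\otimes\eta)\in(1\otimes b^-)(m\otimes\eta)+N\otimes M_{<\operatorname{ht}b}.\tag{10}$$

*Proof.* Write $b$ as an $\mathcal A$-combination of divided power monomials of the same weight. Replace each divided power by the element of Lemma 4, at the appropriate idempotent. This gives an integral element $u_b$, which satisfies (10) by (9).

By Lemma 3, the $u_b$ with $\operatorname{ht}b\le r$ span $U^\imath_{\le r}1_\zeta$.

Take $N=\mathbb K$ and $M=M(\lambda)$ with $\lambda\in\zeta$. By (10), the $u_b\eta$ are unitriangular over $\mathcal A$ with respect to the $b^-\eta$. So the $u_b$ are independent, and the $u_b\eta$ form an $\mathcal A$-basis of ${}_{\mathcal A}\mathbf f^-\eta$. An integral $u$ has $u\eta\in{}_{\mathcal A}\mathbf f^-\eta$, so it is an $\mathcal A$-combination of the $u_b$.

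Finally, $\psi_\imath(u_b)$ is integral by construction. Since $\bar b=b$, Lemma 3 shows that it differs from $u_b$ by terms of smaller height. Replace $u_b$ by the element $u_b^*$ of Lemma 5. This preserves (10). ∎

### Proof of (B)

*The involution on $N\otimes M(\lambda)$.* By Lemma 6, the $U^\imath$-linear map
$$\bigoplus_{m\in\mathcal B}\dot U^\imath1_{\operatorname{wt}m+\lambda}\longrightarrow N\otimes M(\lambda),\qquad (a_m)\longmapsto\sum_m a_m(m\otimes\eta),$$
is bijective. Transport $\psi_\imath$ along it. This gives a compatible involution with $\psi_\imath(m\otimes\eta)=\psi_\imath m\otimes\eta$. It preserves weight and parity.

*Descent to $N\otimes L(\lambda)$.* Fix $i$, put $n=\langle i,\lambda\rangle$, and set $w_k(m)=(1\otimes F_i^k)(m\otimes\eta)$. By (1) and (5),
$$w_{k+1}(m)=B_iw_k(m)-\alpha_kw_k(B_im)-\beta_kw_{k-1}(\tilde J_im).$$
This is the recurrence for $D_k$. Writing $D^n_{n+1}=\sum\kappa_{abc}x^ay^bz^c$, we obtain
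$$w_{n+1}(m)=\sum\kappa_{abc}\,B_i^a\big(B_i^b\tilde J_i^c\,m\otimes\eta\big).$$
By Lemma 2, $\psi_\imath w_{n+1}(m)=w_{n+1}(\psi_\imath m)$. Hence $N\otimes F_i^{n+1}\eta$ is $\psi_\imath$-stable.

By (9), applied to the singular vectors $F_i^{n+1}\eta$, these subspaces generate the kernel of $N\otimes M(\lambda)\to N\otimes L(\lambda)$. So $\psi_\imath$ descends. It is unique because $N\otimes\eta$ generates the module.

*Stability of the lattice.* Let $\xi\in X_\imath$, $\nu\in X$ and $u\in{}_{\mathcal A}\dot U^\imath1_{\xi+\nu}$. Write
$$\Delta(u)(1_\xi\otimes1_\nu)=\sum_s a_s\otimes x_s,$$
where $a_s\in\dot U^\imath1_\xi$ and the $x_s$ are distinct members of an $\mathcal A$-basis of ${}_{\mathcal A}\dot U1_\nu$. For $\mu\in\xi$, the sum $\sum a_s1_\mu\otimes x_s$ is a component of the coproduct of the integral element $u1_{\mu+\nu}$. So every $a_s$ is integral. Thus ${}_{\mathcal A}\dot U^\imath$ preserves $\mathcal A(\mathcal B\otimes\mathcal B_\lambda)$.

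*The basis.* For $m\in\mathcal B$ and $b^-\eta\ne0$, the vector $\pi^{p(b)p(m)}u_b(m\otimes\eta)$ is invariant and lies in this lattice. By (10), it equals $m\otimes b^-\eta$ plus terms of smaller height in the second factor. So $\psi_\imath$ is unitriangular over $\mathcal A$ on $\mathcal B\otimes\mathcal B_\lambda$. Lemma 5 gives the vectors $m\diamond v$, and its last assertion shows that they are homogeneous. ∎

### Proof of (C)

Apply (B) repeatedly, starting from the trivial module. Then $M$ is based, and its basis is congruent modulo $\mathfrak m$ to the pure tensors $b_1^-\eta\otimes\dots\otimes b_d^-\eta$. On these tensors $\psi_\imath$ is unitriangular over $\mathcal A$, for the lexicographic order on $(\operatorname{ht}b_d,\dots,\operatorname{ht}b_1)$.

Let $M_{>\nu}$ be the sum of the weight spaces above $\nu\in X$. We claim that
$$\psi_\imath(v)\in\psi(v)+M_{>\nu}\qquad(v\in M_\nu).\tag{11}$$
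Use induction on $d$, and then downward induction on $\nu$. Thus we may assume that $M_{>\nu}$ is $\psi_\imath$-stable.

As in (9), $M_\nu$ is spanned by vectors $v=F_{i_1}\cdots F_{i_r}(m\otimes\eta)$ with $m$ a weight vector. Modulo $M_{>\nu}$ we have $v\equiv B_{i_1}\cdots B_{i_r}(m\otimes\eta)$. Therefore
$$\psi_\imath(v)\equiv B_{i_1}\cdots B_{i_r}(\psi_\imath m\otimes\eta)\equiv F_{i_1}\cdots F_{i_r}(\psi m\otimes\eta)=\psi(v).$$
This proves (11).

By (11), $\psi$ is also unitriangular over $\mathcal A$ on pure tensors. Lemma 5 then produces the usual canonical basis of $M$. By (11) again, $\psi_\imath$ is unitriangular on that basis with respect to weight, so Lemma 5 gives the $b^\imath$. By uniqueness, they are the basis vectors obtained from (B). The lattices agree by unitriangularity. ∎

### Proof of (D)

Every class $\zeta$ contains weights $\nu\gg0$: add multiples of $2(\rho+\tau\rho)$, where $\rho$ is strictly dominant.

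By (2), every element of $U^\imath$ is a combination of products
$$(\text{word in the }F_i)\,(\text{word in the }Z_i)\,h\,(\text{word in the }G_i),\qquad h\in T.$$
Let $u\in\dot U^\imath1_\zeta$ and $\nu\in\zeta$. It follows that the coefficients of $u\eta_\nu\in M(\nu)\cong\mathbf f$ are polynomials over $\mathbb K$ in the quantities $q_i^{-\langle i+\tau i,\nu\rangle}$, and that these polynomials do not depend on $\nu$.

As all $\langle i,\nu\rangle\to\infty$, the coefficients converge $q^{-1}$-adically to the constant terms. This defines a linear map
$$\Lambda:\dot U^\imath1_\zeta\to\mathbf f,\qquad \Lambda(u)=\lim u\eta_\nu.$$
By Lemma 6,
$$\Lambda(u_b)\in b+\sum_{\operatorname{ht}b'<\operatorname{ht}b}\mathbb Z[\pi]((q^{-1}))\,b'.\tag{12}$$

Every series in $\mathbb Z[\pi]((q^{-1}))$ is the sum of an invariant element of $\mathcal A$ and an element of $q^{-1}\mathbb Z[\pi][[q^{-1}]]$. So we can subtract invariant $\mathcal A$-multiples of lower $u_{b'}$ from $u_b$, in order of decreasing height, to obtain an element $b_\zeta$ with
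$$\Lambda(b_\zeta)\in b+\sum_{\operatorname{ht}b'<\operatorname{ht}b}q^{-1}\mathbb Z[\pi][[q^{-1}]]\,b'.$$
The $b_\zeta$ are invariant and unitriangular over $\mathcal A$ in the $u_b$. So they form bases as asserted.

Only finitely many coefficients are involved, and each lies in $\mathcal A$ before passing to the limit. Hence, for $\nu\gg0$ in $\zeta$,
$$b_\zeta\eta_\nu\in b^-\eta_\nu+\sum_{\operatorname{ht}b'<\operatorname{ht}b}\mathfrak m\,b'^-\eta_\nu.\tag{13}$$
In $L(\nu)$ this vector is invariant, so it equals $(b^-\eta_\nu)^\imath$.

If $\lambda+\mu=\nu$, then (13) also holds with $\eta_\lambda\otimes\eta_\mu$ in place of $\eta_\nu$. The vector $b'^-(\eta_\lambda\otimes\eta_\mu)$ equals $\eta_\lambda\otimes b'^-\eta_\mu$ plus multiples of tensors $b_1^-\eta_\lambda\otimes b_2^-\eta_\mu$ with $b_1$ of weight $\sum n_ii\ne0$. Each coefficient is a fixed element of $\mathcal A$ times $\prod_iq_i^{-n_i\langle i,\mu\rangle}$, so it lies in $\mathfrak m$ for $\mu\gg0$.

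Thus $b_\zeta(\eta_\lambda\otimes\eta_\mu)$ is invariant and congruent to $\eta_\lambda\otimes b^-\eta_\mu$ modulo $\mathfrak m$. It therefore equals $\eta_\lambda\diamond b^-\eta_\mu$.

For uniqueness, note that $M(\mu)\to L(\mu)$ is injective in heights at most $\min_i\langle i,\mu\rangle$. So by (10), a fixed nonzero combination of the $u_b$ does not kill $\eta_\lambda\otimes\eta_\mu$ for $\mu\gg0$. ∎

This completes the proof of the theorem.

## 6. Comparison with Chung's formulation

Nothing in this section is used above.

### 6.1. The parameters

Condition (P) differs from [C21, Definition 3.1] in three places. Each change is necessary, so no parameter for which the printed theorem holds has been lost.

1. **Integrality.** The assumption $\varsigma_i\in\mathcal A$ is explicit in [BW21] and tacit in [C21]. Since $B_i\eta=F_i\eta$, the canonical basis must contain $B_i1_\zeta$. This element is integral only if $\varsigma_i\in\mathcal A$.

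2. **Isolated fixed vertices.** In [C21] no condition is imposed when $\tau i=i$ is isolated. If $\langle i,\lambda\rangle=n\ge1$, the minimal polynomial of $B_i$ on $\eta\in L(\lambda)$ is $D^n_{n+1}(x,0,1)$. A compatible involution fixing $\eta$ forces this polynomial to be invariant. Its coefficient $-\sum_{k=1}^n\beta_k$ is $\varsigma_iq_i$ times an invariant unit of $\mathbb K$. So $\varsigma_iq_i$ must be invariant.

3. **A missing $\pi$.** For $j=\tau i$ with $a_{ij}=0$, the printed condition is $\bar\varsigma_i=\varsigma_i=\varsigma_j$. Ours is $\bar\varsigma_i=\varsigma_i=\pi_i\varsigma_j$. They agree for even $i$. For odd $i$ and $\langle i,\lambda\rangle=\langle j,\lambda\rangle=n\ge1$,
$$(B_iB_j-\pi B_jB_i)\eta_\lambda=(\varsigma_i-\pi\varsigma_j)\,q_i^{-n}[n]_i\,\eta_\lambda.$$
Under the printed condition this scalar is not invariant, so no compatible involution fixes $\eta_\lambda$.

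We also included in $U^\imath$ the $J_\mu$ with $\tau\mu=-\mu$. The formula $\psi_\imath(K_\mu)=J_\mu K_{-\mu}$ of [C21] requires this.

### 6.2. The submodule $L(\lambda,\mu)$

Let $\chi:L(\lambda+\mu)\to L(\lambda)\otimes L(\mu)$ be the $U$-linear map with $\chi(\eta)=\eta\otimes\eta$. Its image is denoted $L(\lambda,\mu)$. The map commutes with $\psi_\imath$, since $\eta$ generates its source over $U^\imath$.

The tensor product rule for crystal bases of $U$ [CHW2, Theorem 4.12] implies that each $\chi(b^-\eta)$ is congruent modulo $\mathfrak m$ to zero or to some $\pi^\epsilon b_1^-\eta\otimes b_2^-\eta$. That paper works at $q=0$ with another coproduct. Applying the bar and exchanging the factors converts its coefficients into ours, up to powers of $\pi$.

By uniqueness in Lemma 5, $\chi((b^-\eta)^\imath)$ is zero or $\pi^\epsilon$ times an ıcanonical basis vector. So $L(\lambda,\mu)$ is a based $U^\imath$-submodule, and (D) is the characterization in [C21, Proposition 7.2].

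Corollary 6.3(2) of [C21] writes $L(w\lambda,\mu)$, but only the case $w=1$ is defined or used there. Corollary 8 below covers every based $U$-submodule.

### 6.3. Recovering the quasi-$K$-matrix

Chung defines the involution on modules as $\Upsilon\psi$. The series $\Upsilon$ can be read off from the map $\Lambda$, in the spirit of [KY20].

**Proposition 7.** There is a unique even series $\Upsilon=\sum_\nu\Upsilon_\nu$, with $\Upsilon_\nu\in U^+_\nu$ and $\Upsilon_0=1$, such that $\psi_\imath(u)\Upsilon=\Upsilon\psi(u)$ for all $u\in U^\imath$. It has $X_\imath$-degree zero, and $\Upsilon\psi(\Upsilon)=1$.

*Proof.* Extend $q_{ij}$ bimultiplicatively to weights. Let ${}_ir$ and $r_i$ be the maps on $\mathbf f$ that delete a letter $\theta_i$ from a word $x'\theta_ix''$ in all possible ways, with coefficients $q_{i,|x'|}$ and $q_{i,|x''|}$ respectively.

These maps are adjoint to left and right multiplication by $\theta_i$ for the standard nondegenerate symmetric form, rescaled so that $(\theta_i,\theta_i)=1$ [CHW1, §§1.4–1.5]. In particular ${}_ir$ commutes with $r_j$. For even $x$, [CHW1, Proposition 2.2.2] states that
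$$e_i(x^+F_i-F_ix^+)=r_i(x)^+\tilde J_i\tilde K_i-\pi_i\tilde K_i^{-1}\,{}_ir(x)^+.\tag{14}$$

Take $\zeta=0$. By (12), $\Lambda$ is bijective. Let $T$ act on $\mathbf f$ as on $M(0)$. Then $\Lambda$ commutes with $T$, and (2) gives
$$\Lambda(B_iu)=\theta_i\Lambda(u)+c_iH_i\,{}_{\tau i}r(\Lambda(u)).$$
Let $\varepsilon$ be the counit and put $\phi_0=\varepsilon\Lambda^{-1}$. Then $\phi_0(1)=1$ and $\phi_0(\theta_ix)=-c_i\phi_0({}_{\tau i}r(x))$. So $\phi_0$ is supported on weights of the form $\sum_s(i_s+\tau i_s)$.

Multiply $\phi_0$ on such a weight by $\prod_s\pi_{i_s}e_{i_s}^2$, and call the result $\phi$. With $a_i=-\pi_ie_i^2c_i=-e_i\bar\varsigma_{\tau i}$, we have
$$\phi(\theta_ix)=a_i\,\phi({}_{\tau i}r(x)),\qquad \phi(x\theta_i)=a_{\tau i}\,\phi(r_{\tau i}(x)).$$
The first identity is immediate. The second follows by induction on height. For $x=\theta_jy$, both sides equal
$$a_ja_{\tau i}\,\phi(r_{\tau i}\,{}_{\tau j}r(y))+\delta_{j,\tau i}\,a_jq_{i,|y|}\,\phi(y),$$
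because $|y|$ is $\tau$-fixed whenever $\phi(y)\ne0$.

Define $\Upsilon$ by $(\Upsilon,\cdot)=\phi$. Then ${}_ir\Upsilon=a_iE_{\tau i}\Upsilon$ and $r_i\Upsilon=a_{\tau i}\Upsilon E_{\tau i}$. By (14) and (P), this gives $B_i\Upsilon=\Upsilon\psi(B_i)$. The support of $\phi$ shows that $\Upsilon$ is even, has degree zero, and commutes with $T$.

Finally, let $Q$ be an even series with no constant term. Suppose that $B_iQ=Q\psi(B_i)$ for all $i$, or that $B_iQ=QB_i$ for all $i$. A component of $Q$ of least height commutes with every $F_i$. By (14) it is killed by every $r_i$, so it is zero. Thus $Q=0$. This proves uniqueness. Applied to $Q=\Upsilon\psi(\Upsilon)-1$, it proves the last assertion. ∎

On the modules in (C), the map $\Upsilon\psi$ is a compatible involution sending $m\otimes\eta$ to $\Upsilon\psi(m)\otimes\eta$. By uniqueness in (B), it equals our $\psi_\imath$. The same uniqueness identifies the involution $\Theta^\imath(\psi_\imath\otimes\psi)$ of [C21, Theorem 6.8] with ours. So our bases are Chung's.

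**Corollary 8** ([C21, Theorem 6.2]). Let $(M,\mathcal B)$ be a based $U$-module with weights bounded above, and suppose that $\Upsilon\psi$ preserves $\mathcal A\mathcal B$. Then the conclusions of (C) hold for $M$, with $\psi_\imath=\Upsilon\psi$. Every $U$-submodule spanned by a subset of $\mathcal B$ is a based $U^\imath$-submodule.

*Proof.* By Proposition 7, $\Upsilon\psi$ is a compatible involution preserving $X_\imath$-weight and parity. The vector $\Upsilon\psi(b)-b$ involves only higher weights, and the submodules in question are stable under $\Upsilon\psi$. Apply Lemma 5. ∎

## References

- [AV] A. Appel, B. Vlaar, *Universal K-matrices for quantum Kac–Moody algebras*, arXiv:2007.09218.
- [BW16] H. Bao, W. Wang, *Canonical bases in tensor products revisited*, arXiv:1403.0039.
- [BW18] H. Bao, W. Wang, *Canonical bases arising from quantum symmetric pairs*, Invent. Math. 213 (2018); arXiv:1610.09271.
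- [BW21] H. Bao, W. Wang, *Canonical bases arising from quantum symmetric pairs of Kac–Moody type*, Compos. Math. 157 (2021); arXiv:1811.09848.
- [BeW] C. Berman, W. Wang, *Formulae of ı-divided powers in $U_q(\mathfrak{sl}_2)$*, J. Pure Appl. Algebra 222 (2018).
- [Ca] Z. Carlini, *A new approach to the ıSerre and Serre–Lusztig relations for ıquantum groups*, arXiv:2301.00941.
- [CKY] W. R. Casper, S. Kolb, M. Yakimov, *Bivariate continuous q-Hermite polynomials and deformed quantum Serre relations*, arXiv:2002.07895.
- [CLW] X. Chen, M. Lu, W. Wang, *A Serre presentation for the ıquantum groups*, arXiv:1810.12475.
- [C19] C. Chung, *A Serre presentation for the ıquantum covering groups*, arXiv:1912.09281.
- [C21] C. Chung, *Canonical bases arising from ıquantum covering groups of Kac–Moody type*, arXiv:2107.06322.
- [Cl] S. Clark, *Quantum supergroups IV. The modified form*, arXiv:1312.4855.
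- [CHW1] S. Clark, D. Hill, W. Wang, *Quantum supergroups I. Foundations*, arXiv:1301.1665.
- [CHW2] S. Clark, D. Hill, W. Wang, *Quantum supergroups II. Canonical basis*, arXiv:1304.7837.
- [Ko] S. Kolb, *The bar involution for quantum symmetric pairs – hidden in plain sight*, arXiv:2104.06120.
- [KY20] S. Kolb, M. Yakimov, *Symmetric pairs for Nichols algebras of diagonal type via star products*, Adv. Math. 365 (2020); arXiv:1901.00490.
- [KY26] S. Kolb, M. Yakimov, *Short star products for quantum symmetric pairs and applications*, arXiv:2603.06132.
- [Lu] G. Lusztig, *Introduction to Quantum Groups*, Birkhäuser, 1993.
- [Wa] W. Wang, *PBW bases for modified quantum groups*, arXiv:2109.00139.
- [Wt] H. Watanabe, *Integrable modules over quantum symmetric pair coideal subalgebras*, arXiv:2407.07280.
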